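\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\reals{\mathbb{R}}
\def\eps{\varepsilon}
\def\C{{\cal C}}
\def\etal{\textsl{et~al.}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The $p$-Center Problem in Any Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ points in $\reals^d$, the \emph{$p$-center problem} asks for the
smallest $r$ such that $p$ balls of radius $r$ cover them. For all fixed
$p\ge3$ and $d\ge2$ we solve it exactly in $O(n^{pd/2+\eps})$ expected time,
for any $\eps>0$. Unless $p$ is large in terms of $d$, earlier methods try
nearly all placements of nearly all the balls, and their exponent is about
$(p-1)d$. Our bound also holds with any number of outliers, and for any
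semialgebraic family of shapes with $d$ degrees of freedom. We show that the
space of all covers of a given radius is a union of $O(n^{pd/2+\eps})$ convex
sets, and that it can have $\Omega(n^{\lfloor p/2\rfloor(d-2)})$ components.
For the problem with outliers, any exponent below $(p-1)(d-O(\log p))/2$ would
beat exhaustive search for cliques.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection{Background}
Consider a set $P$ of $n$ points in $\reals^d$. In the \emph{$p$-center
problem} we seek the least radius $r^*$ for which $P$ is contained in the union
of $p$ balls of that radius. In the version \emph{with outliers} we are also
given an integer $z<n$, and may leave $z$ points uncovered. Throughout, $p$ and
$d$ are constants.

Most of what is known for small $p$ concerns $p=2$. In the plane,
Sharir~\cite{Sh} gave the first near-linear algorithm, and
Cho~\etal~\cite{COWX} reached $O(n\log n)$. In $\reals^3$, Agarwal, Ben Avraham
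and Sharir~\cite{ABS}, whose work is our starting point, obtained
$O(n^3\log^5n)$ expected time, and near-quadratic time when the two centers are
well separated. Blank~\etal~\cite{Bl} reduced 3SUM to this problem (3SUM itself
has since been solved in truly subquadratic time~\cite{AV}).
Cabello~\etal~\cite{CGKMR} showed that the 2-center problem is W[1]-hard with
respect to $d$.

For $p\ge3$ we know of two approaches. The first is enumeration~\cite{Dr,HLC}.
A ball of a given radius has $O(n^d)$ combinatorially distinct placements.
Trying all placements of $p-1$ balls, and testing the remaining points in linear
time, decides whether $r^*\le r$ in $O(n^{(p-1)d+1})$ time. Handing the last two
balls to the algorithms above lowers the exponent to $2p-3$ in the plane and to
$3p-3$ in $\reals^3$. Outliers make enumeration more expensive: the exact
algorithm of de~Berg, Cabello and Har-Peled~\cite{BCH} for covering the most
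points by $p$ unit disks takes $O(n^{2p-1}\log n)$ time.

The second approach uses separators. It gives $n^{O(\sqrt p)}$ time in the
plane~\cite{HLC,MP} and $n^{O(p^{1-1/d})}$ time in $\reals^d$~\cite{AP}, where
the hidden constant depends on $d$. These bounds are the better ones when $p$ is
sufficiently large in terms of $d$. However, the factor $p^{1/d}$ that they gain
in the exponent is bounded as long as $p\le2^{O(d)}$.

\subsection{Our results}
We solve the $p$-center problem, with or without outliers, in
$O(n^{pd/2+\eps})$ expected time, for all $p\ge3$ and $d\ge2$
(Theorem~\ref{thm:center}). This is essentially the square root of the number of
placements of the $p$ balls. We assume nothing about general position, the
separation of the centers, or the size of the coordinates. For the problem
without outliers, the exponents compare as follows.
\begin{center}
\begin{tabular}{l|ccccc}
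$(p,d)$ & $(4,2)$ & $(6,2)$ & $(3,3)$ & $(4,3)$ & $(6,3)$\\ \hline
enumeration, using \cite{ABS,COWX} & 5 & 9 & 6 & 9 & 15\\
Theorem~\ref{thm:center} & 4 & 6 & 4.5 & 6 & 9
\end{tabular}
\end{center}

The result follows from a general one (Theorem~\ref{thm:general}). Suppose that
we must place $p$ shapes, each with $d$ degrees of freedom, and that each input
point incurs a loss that depends arbitrarily on which shapes contain it. Then
the total loss can be minimized within the same bound. This applies to piercing,
to covering by slabs, and to fitting a Boolean combination of $p$ halfspaces to
labeled data.

We also show that the factor $1/2$ is the right one, in two senses. First, the
$p$-tuples of centers that cover $P$ with a given radius form a union of
$O(n^{pd/2+\eps})$ convex sets (Theorem~\ref{thm:structure}), and
$\Omega(n^{\lfloor p/2\rfloor(d-2)})$ sets may be needed
(Theorem~\ref{thm:components}). Second, an algorithm for the problem with
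outliers whose exponent is below $(p-1)(d-O(\log p))/2$ would find $k$-cliques,
for suitable large $k$, polynomially faster than exhaustive search
(Theorem~\ref{thm:clique}). This threshold is $(1-o(1))pd/2$ when $p$ and
$d/\log p$ both grow.

The closest antecedent of our method lies outside clustering. Overmars and
Yap~\cite{OY} compute the volume of a union of $n$ axis-parallel boxes in
$\reals^D$ in about $n^{D/2}$ time, by cutting one coordinate after another
until no cell meets a face of codimension two. Chan~\cite{Ch13} turned this into
a recursion that alternates cutting with simplification. We borrow both ideas.
What we add is that a coordinate can be replaced by the whole parameter space of
a shape, and an interval by an arbitrary semialgebraic set, with no loss in the
exponent.

Section~\ref{sec:sketch} outlines the algorithm, and Section~\ref{sec:algorithm}
gives it in full. Section~\ref{sec:consequences} derives the other upper bounds,
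and Section~\ref{sec:lower} the lower bounds. The one geometric subroutine that
we need is constructed in Section~\ref{sec:cuttings}, and
Section~\ref{sec:discussion} lists what remains open. We work in the real RAM,
with the usual convention that operations on $O(1)$ polynomials of bounded
degree in $O(1)$ variables take constant time. Randomness affects only the
running time.

\section{Sketch of the Solution}
\label{sec:sketch}

Fix a radius $r$, and let $B_r(q)$ be the ball of radius $r$ around $q$. A tuple
of centers $(x_1,\ldots,x_p)$ covers $q$ if some $x_i$ lies in $B_r(q)$. Suppose
that each $x_i$ is confined to a cell $\sigma_i\subseteq\reals^d$. If the sphere
bounding $B_r(q)$ crosses none of these cells, we know whether $q$ is covered.
If it crosses only $\sigma_i$, then the answer depends on $x_i$ alone, and we
can charge it to a private cost $g_i(x_i)$ of that center. The centers interact
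only through the points whose spheres cross \emph{two} cells.

Now divide the space of each center into about $\rho^d$ cells, each crossed by a
$1/\rho$ fraction of the spheres. This creates about $\rho^{pd}$ subproblems. If
the $p$ divisions behaved independently, only a $1/\rho^2$ fraction of the
points would cross two cells of a subproblem. We enforce this in every
subproblem by choosing the divisions one at a time, giving extra weight to the
spheres that already cross a cell.

It remains to keep the private costs small to describe, since they accumulate
contributions from almost all of $P$. When $m$ interacting points are left, they
distinguish only about $m^d$ positions of a center, and among indistinguishable
positions only the cheapest matters. A subproblem thus has size about $m^d$,
whatever $n$ is. We obtain, roughly,
\[
T(m)=\rho^{pd}\,T(m/\rho^2)+m^d ,
\]
and the exponent $pd/2$ follows.

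\section{The Algorithm}
\label{sec:algorithm}

\subsection{The decision procedure}
\label{subsec:decision}

The recursion requires a more general problem than the one we set out to solve.
A \emph{region} is a semialgebraic subset of $\reals^d$ of bounded complexity,
that is, one defined by a bounded number of polynomial inequalities of bounded
degree. An \emph{instance} consists of:
\begin{itemize}
\item a set $Q$ of \emph{items}, where each item $q$ has $p$ regions
$A_{q,1},\ldots,A_{q,p}$ and a \emph{loss} function
$\lambda_q:\{0,1\}^p\to\reals$;
\item for each $i=1,\ldots,p$, a nonempty finite set $X_i\subset\reals^d$ of
\emph{candidates} and a \emph{cost} function $g_i:X_i\to\reals$.
\end{itemize}
Let $\chi_{q,i}$ be the indicator function of $A_{q,i}$. The goal is to
minimize, over $X_1\times\cdots\times X_p$,
\begin{equation}
\label{eq:F}
F(x_1,\ldots,x_p)=\sum_{i=1}^p g_i(x_i)+
\sum_{q\in Q}\lambda_q\bigl(\chi_{q,1}(x_1),\ldots,\chi_{q,p}(x_p)\bigr).
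\end{equation}
For covering by balls of radius $r$ we take $Q=P$, $A_{q,i}=B_r(q)$ and $g_i=0$,
and let $\lambda_q$ be $1$ at $(0,\ldots,0)$ and $0$ elsewhere. Then $F$ counts
the uncovered points.

\paragraph{Cuttings.}
Consider a list of $m$ regions, possibly with repetitions. A
\emph{$\rho$-cutting} for it is a partition of $\reals^d$ into \emph{cells}, in
which each cell $\sigma$ gives each entry $A$ of the list a label $0$, $1$ or
$*$. Label $1$ guarantees that $\sigma\subseteq A$, label $0$ guarantees that
$\sigma\cap A=\emptyset$, and a star guarantees nothing. Each cell may assign at
most $m/\rho$ stars. We use the following facts, whose proof is postponed to
Section~\ref{sec:cuttings}.

\begin{proposition}
\label{prop:cutting}
Fix $\delta>0$, and let a list of $m\ge1$ regions in $\reals^d$ be given.
\begin{enumerate}
\item[(a)] For any fixed $\rho\ge1$ we can construct, in $O(m)$ expected time, a
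$\rho$-cutting with at most $C\rho^{d+\delta}$ cells, in which a point can be
located in $O(1)$ time. The constant $C$ does not depend on $\rho$, although the
constants in the time bounds do.
\item[(b)] Given also a real weight for each region and a finite set
$X\subset\reals^d$, we can do the following in
$O(m^{d+\delta}+|X|\log(m+1))$ expected time: compute for every $x\in X$ the
total weight of the regions containing it, and split $X$ into $O(m^{d+\delta})$
classes so that points of the same class lie in the same regions.
\end{enumerate}
\end{proposition}

\paragraph{Cutting the product space.}
A \emph{labeled product} is a set
$\sigma=\sigma_1\times\cdots\times\sigma_p\subseteq(\reals^d)^p$, together with
a valid label of $A_{q,i}$ with respect to $\sigma_i$ for every $q$ and $i$. An
item is \emph{active} in $\sigma$ if at least two of its $p$ labels are stars.

\begin{lemma}
\label{lem:product}
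For $m\ge1$ items and any fixed integer $\rho\ge2$, we can partition
$(\reals^d)^p$, in $O(m)$ expected time, into at most $C_1\rho^{p(d+\delta)}$
labeled products, each with at most $m/\rho^2$ active items. The constant $C_1$
does not depend on $\rho$.
\end{lemma}

\begin{proof}
Put $s=p\rho$. We choose the factors in order, so that each factor assigns a
star to at most $m/s$ items. Suppose that $\sigma_1,\ldots,\sigma_{i-1}$ have
been chosen. Let $Q'$ be the set of items that have received a star so far; then
$|Q'|\le(i-1)m/s$. Form a list that contains $s$ copies of $A_{q,i}$ for each
$q\in Q'$, and one copy for each other item. Its length is at most
$m+s|Q'|\le pm$.

Construct a $(ps)$-cutting for this list, and let $\sigma_i$ range over its
cells. If some copy of $A_{q,i}$ is labeled $0$ or $1$, the item $q$ takes that
label; otherwise it takes a star. A cell assigns stars to at most $pm/(ps)=m/s$
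entries. Hence at most $m/s$ items get a star from $\sigma_i$, and at most
$m/s^2$ of them belong to $Q'$.

An active item belongs to $Q'$ at the step in which it gets its second star. So
each product has at most $pm/s^2\le m/\rho^2$ active items. The products
partition $(\reals^d)^p$, and there are at most
$\bigl(C(p^2\rho)^{d+\delta}\bigr)^p$ of them. Only $O(1)$ cuttings are
constructed.
\end{proof}

\paragraph{Thinning the candidates.}
Consider an instance with $m$ items. For each $i$, we split $X_i$ into classes
with respect to the regions $A_{q,i}$, using
Proposition~\ref{prop:cutting}(b). From each class we keep one candidate of
least cost. (If $m=0$, all of $X_i$ is one class.) Replacing $x_i$ by the
representative of its class changes no loss in (\ref{eq:F}) and does not
increase the cost. So the minimum of $F$ is preserved, and now
$|X_i|=O(m^{d+\delta}+1)$. We call the resulting instance \emph{thin}.

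\paragraph{The recursive step.}
A thin instance with no items has a single tuple of candidates, which we return.
Otherwise we apply Lemma~\ref{lem:product}. For each product $\sigma$ in which
all the sets $X_i\cap\sigma_i$ are nonempty, we form a subinstance. Its
candidate sets are the $X_i\cap\sigma_i$, and its items are those active in
$\sigma$.

The other items are absorbed into the costs. An inactive item $q$ has an index
$i$ such that all its labels, except perhaps the $i$th, are $0$ or $1$. On
$\sigma$ its loss therefore equals
\[
b_q+w_q\,\chi_{q,i}(x_i),
\]
for two numbers $b_q,w_q$ that we read off from $\lambda_q$ and the labels. We
add $b_q$ to $g_1$, and $w_q\chi_{q,i}$ to $g_i$. For each $i$, one application
of Proposition~\ref{prop:cutting}(b) performs all the latter additions together.

The objective of the subinstance agrees with $F$ at every tuple of candidates in
$\sigma$. We thin the subinstance and solve it recursively. Every tuple lies in
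some product, so the best of the returned solutions is optimal.

\paragraph{Running time.}
Let $T(m)$ bound the expected time spent on a thin instance with at most $m$
items. Fix $\rho$ so large that $C_1\le\rho^\delta$, and put
$a=(pd+(p+1)\delta)/2$. There are at most $\rho^{2a}$ subinstances, which is a
constant. Each is formed and thinned in $O(m^{d+\delta}\log(m+1))$ expected
time. Thus
\begin{equation}
\label{eq:rec}
T(m)\le
\begin{cases}
\rho^{2a}\,T(m/\rho^2)+O\bigl(m^{d+\delta}\log(m+1)\bigr), & m\ge1,\\
O(1), & m<1.
\end{cases}
\end{equation}
For $p\ge2$ we have $a>d+\delta$. The leaves of the recursion then dominate, and
$T(m)=O(m^a)$. We choose $\delta=2\eps/(p+1)$, and begin by thinning the input.

If there are no costs and the $x_i$ range over all of $\reals^d$, we let $X_i$
contain a point from each realizable sign condition of the polynomials defining
the regions $A_{q,i}$. Such a set can be computed in $O(n^{d+1})$
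time~\cite[Chapter~13]{BPR}. When $p\ge3$ and $d\ge2$ we have $d+1\le pd/2$, so
this step is absorbed in the bound. We have proved the following.

\begin{theorem}
\label{thm:general}
Fix $p\ge2$, $d\ge1$ and $\eps>0$. An instance with $n$ items can be solved in
$O\bigl(n^{pd/2+\eps}+\sum_i|X_i|\log n\bigr)$ expected time. If $p\ge3$ and
$d\ge2$, the total loss of $n$ items can be minimized over all of $(\reals^d)^p$
in $O(n^{pd/2+\eps})$ expected time.
\end{theorem}

\subsection{Solving the optimization problem}
\label{subsec:optimization}

Theorem~\ref{thm:general} finds the least number of points that $p$ balls of
radius $r$ must leave uncovered. In particular, it decides whether $r^*\le r$.

Take an optimal solution, assign each covered point to a ball containing it, and
replace each ball that is used by the smallest ball enclosing its points. The
largest of the new radii is $r^*$. A smallest enclosing ball is determined by at
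most $d+1$ points, so $r^*$ is the enclosing radius of a subset of $P$ of size
at most $d+1$. We list and sort these $O(n^{d+1})$ radii, and locate $r^*$ by
binary search, with $O(\log n)$ calls to the decision procedure. Using
$d+1\le pd/2$ once more, and adjusting $\eps$, we arrive at our main result.

\begin{theorem}
\label{thm:center}
Fix $p\ge3$, $d\ge2$ and $\eps>0$. The $p$-center problem for $n$ points in
$\reals^d$, with any number $z\ge0$ of outliers, can be solved exactly in
$O(n^{pd/2+\eps})$ expected time.
\end{theorem}

\section{Further Consequences}
\label{sec:consequences}

\subsection{The space of covers}
Let $\C_r(P)\subseteq(\reals^d)^p$ be the set of tuples of centers whose balls
of radius $r$ cover $P$. For $S\subseteq P$ put $K(S)=\bigcap_{q\in S}B_r(q)$,
with $K(\emptyset)=\reals^d$. Every partition $(P_1,\ldots,P_p)$ of $P$
contributes the convex set $K(P_1)\times\cdots\times K(P_p)$ to $\C_r(P)$. We
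show that few partitions suffice.

Apply Lemma~\ref{lem:product} recursively to the active items, with no
candidates, until no active item is left. As in (\ref{eq:rec}), the recursion
has $O(n^{pd/2+\eps})$ leaves. Associate with a leaf the intersection $\sigma$
of the products on its path. These intersections are again products, and they
partition $(\reals^d)^p$. Each point $q$ keeps the labels it had when it became
inactive. They are valid for $\sigma$, and at most one is a star.

If all labels of some point are $0$, then $\sigma$ contains no cover and we
discard the leaf. Otherwise we put each $q$ into a part $P_i$ for which its
label is $1$, if there is one, and into the part of its star if not. In either
case every cover in $\sigma$ satisfies $x_i\in B_r(q)$. Hence
\[
\C_r(P)\cap\sigma\ \subseteq\ K(P_1)\times\cdots\times K(P_p)\ \subseteq\ \C_r(P).
\]

\begin{theorem}
\label{thm:structure}
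Fix $p\ge2$, $d\ge1$ and $\eps>0$. For any $n$ points in $\reals^d$ and any $r$,
there are $O(n^{pd/2+\eps})$ partitions $(P_1,\ldots,P_p)$ such that $\C_r(P)$
is the union of the convex sets $K(P_1)\times\cdots\times K(P_p)$.
\end{theorem}

\subsection{Other shapes}
In this subsection $p\ge3$ and $d\ge2$.

\paragraph{Piercing.}
To pierce a maximum-weight subfamily of $n$ regions by $p$ points, make each
region an item, whose loss is its weight if it contains none of the points, and
$0$ otherwise. Covering a maximum-weight subset of $P$ by $p$ shapes from a
semialgebraic family with $d$ parameters is a special case: the region of $q$
consists of the parameters of the shapes that contain $q$.

\paragraph{Slabs.}
Consider covering all but $z$ points by $p$ slabs of least common width. For a
fixed width, a slab is determined by its middle hyperplane. The hyperplanes
whose normal has a nonzero $h$th coordinate are parametrized by $\reals^d$, so
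$d^p$ applications of Theorem~\ref{thm:general} decide a given width. The
optimum is the width of some $S\subseteq P$. If it is positive, it is attained
in the normal direction of a facet of $\mathrm{conv}(S-S)$. It is then the
distance between the affine hulls of two subsets of $S$ of total size $d+1$. So
we can again search among $O(n^{d+1})$ values.

\paragraph{Combinations of halfspaces.}
Suppose that each point of $P$ is marked $0$ or $1$, and that a function
$f:\{0,1\}^p\to\{0,1\}$ is given. We seek $p$ halfspaces such that $f$, applied
to their indicator functions, misclassifies the fewest points. When $f$ is a
conjunction, this includes polyhedral separability~\cite{Me}. By perturbation,
the bounding hyperplanes may be assumed nonvertical. For each of the $2^p$
choices of sides, the problem has the form (\ref{eq:F}).

\begin{theorem}
\label{thm:other}
Each of these three problems can be solved in $O(n^{pd/2+\eps})$ expected time.
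In particular, the planar $p$-line-center problem takes $O(n^{p+\eps})$ expected
time.
\end{theorem}

\section{Lower Bounds}
\label{sec:lower}

Let $e=e(p)$ be the least dimension that contains unit vectors $u_1,\ldots,u_p$
with $|\ip{u_i}{u_j}|\le1/100$ for $i\ne j$. An orthonormal basis shows that
$e\le p$, and random sign vectors show that $e=O(\log p)$. We assume that
$D=d-e\ge1$, and regard $\reals^d$ as the orthogonal sum of $\reals^D$ and
$\reals^e$.

\subsection{Encoding linear clauses by points}
Let $x_1,\ldots,x_p$ be unknown vectors in $\reals^D$. A \emph{clause} is a
condition of one of the forms
\[
\ip{\theta}{x_i}>\alpha,
\qquad\qquad
\ip{\theta}{x_i}>\alpha\ \mbox{ or }\ \ip{\theta}{x_j}>\beta\quad(i\ne j),
\]
where $\theta\in\reals^D$ is a unit vector. It holds \emph{with margin} $\mu$
if, in one of its inequalities, the left side exceeds the right side by at least
$\mu$. We hold the balls in place by anchor points, and represent clauses by
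points near the intersections of their boundaries. This device is used for two
balls in $\reals^3$ by Blank~\etal~\cite{Bl}. Put $K=2+2\sqrt e$ and
$\mu=2K+2$.

\begin{lemma}
\label{lem:embed}
Given a list of $M\ge1$ clauses with thresholds in $[-L,L]$, where $L\ge1$, we
can construct a multiset $P$ of $O(M)$ points in $\reals^d$ and a radius
$R=O(L^2)$ such that, for every $z\le M$:
\begin{enumerate}
\item[(a)] If $|x_1|,\ldots,|x_p|\le L$, and all but $z$ clauses hold with
margin $\mu$, then $p$ balls of radius $R$, whose centers project to
$x_1,\ldots,x_p$, miss at most $z$ points.
\item[(b)] If $p$ balls of radius $R+1$ miss at most $z$ points, then the
projections of their centers to $\reals^D$, suitably numbered, violate at most
$z$ clauses.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a sufficiently large constant times $L^2$, and put
$o_i=\frac65Ru_i$. The \emph{anchors} of $i$ are the points $o_i\pm(R-1)v$,
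where $v$ runs through an orthonormal basis of $\reals^e$ that contains $u_i$.
We call $o_i+(R-1)u_i$ the \emph{outer} anchor and $o_i-(R-1)u_i$ the
\emph{inner} anchor. Each anchor is taken $M+1$ times.

Each clause contributes one point $q=q_0+y$. For a clause on $x_i$ alone, put
$w=R$ and $q_0=o_i+R\theta$. For a clause on $x_i$ and $x_j$, put
\[
h=\tfrac12|o_i-o_j|,\qquad w=\sqrt{R^2-h^2},\qquad
q_0=\tfrac12(o_i+o_j)+w\theta .
\]
Here $0.71R^2\le h^2\le0.73R^2$, so $h,w\ge R/2$. For each index $i$ of the
clause, $\nu_i=(q_0-o_i)/R$ is a unit vector whose projection to $\reals^D$ is
$(w/R)\theta$. We choose $y$ in the span of these one or two vectors so that
$\ip{\nu_i}{y}=(w/R)\alpha+K$ and, if there is a second index,
$\ip{\nu_j}{y}=(w/R)\beta+K$. Since $h,w\ge R/2$, the angle between $\nu_i$ and
$\nu_j$ is bounded away from $0$ and $\pi$, and so $|y|=O(L)$. For a center
$c_i=o_i+x_i+\zeta_i$, with $x_i\in\reals^D$ and $\zeta_i\in\reals^e$, we get
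\begin{equation}
\label{eq:normal}
\ip{\nu_i}{q-c_i}=R+K-\frac wR\bigl(\ip{\theta}{x_i}-\alpha\bigr)
-\ip{\nu_i}{\zeta_i},
\end{equation}
and similarly for $j$.

(a) Take $c_i=o_i+x_i$. The anchors are covered, since $(R-1)^2+L^2\le R^2$.
Suppose that $\ip{\theta}{x_i}\ge\alpha+\mu$. We have $q-c_i=R\nu_i+(y-x_i)$,
and (\ref{eq:normal}) gives $\ip{\nu_i}{y-x_i}\le K-\mu/2=-1$. Therefore
$|q-c_i|^2\le R^2-2R+O(L^2)\le R^2$.

(b) All anchors are covered, because of their multiplicity. For $j\ne i$, the
outer anchor of $j$ is at distance more than $2R+2$ from the line spanned by
$u_i$, which carries the outer and inner anchors of $i$. So each ball contains
exactly one outer anchor. Moreover, the ball $B_i$ that contains the outer
anchor of $i$ also contains its inner anchor. Its center $c_i$ then satisfies
$|c_i-o_i|^2\le(R+1)^2-(R-1)^2=4R$, so all of $B_i$ is within distance $1.1R$ of
$o_i$.

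The remaining anchors of $i$ have $u_i$-coordinate $1.2R$, while that of $o_j$
is at most $0.012R$. They are thus outside $B_j$ for every $j\ne i$, and must
lie in $B_i$. Consequently $|\ip{v}{\zeta_i}|\le2$ for each basis vector $v$,
and $|\zeta_i|\le2\sqrt e$.

If $l$ is not an index of a clause, then the point $q$ of that clause has
$u_l$-coordinate at most $0.012R+O(L)$, so $q\notin B_l$. If $i$ is an index of
the clause and $q\in B_i$, then the left side of (\ref{eq:normal}) is at most
$R+1$. This gives $(w/R)(\ip{\theta}{x_i}-\alpha)\ge K-1-2\sqrt e>0$. Hence
every clause whose point is covered holds.
\end{proof}

In applying the lemma it is enough to exhibit some positive margin, since we can
scale all thresholds and all the $x_i$ by a common factor. The gap between $R$
and $R+1$ also allows us to perturb the points so that they are distinct and
rational.

\subsection{Many components}
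Start with two balls, $e=2$ and $D=d-2$. Write $x_{i,h}$ for the $h$th
coordinate of $x_i$. For each $h\le D$ and each
$\tau\in\{\frac12,\frac32,\ldots,U-\frac12\}$, take the two clauses
\[
x_{1,h}>\tau\ \mbox{ or }\ x_{2,h}>-\tau,
\qquad\qquad
x_{1,h}<\tau\ \mbox{ or }\ x_{2,h}<-\tau .
\]
They cannot both hold when $x_{1,h}=\tau$. On the other hand, all the clauses
hold with margin $1/2$ when $x_1\in\{0,\ldots,U\}^D$ and $x_2=-x_1$.

Lemma~\ref{lem:embed}, with $z=0$, turns these into $(U+1)^D$ covers of a set of
$O(U)$ points. During a continuous motion through covers, each ball keeps its
outer anchor, and no coordinate of $x_1$ can pass any of the values $\tau$. So
these covers lie in different components.

For general $p$, place $\lfloor p/2\rfloor$ copies far apart, and add one
distant point if $p$ is odd. Each copy needs two balls, so it gets exactly two,
and the numbers of components multiply.

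\begin{theorem}
\label{thm:components}
For $p\ge2$ and $d\ge3$ there are sets $P$ of $n$ points in $\reals^d$, and
radii $r$, for which $\C_r(P)$ has $\Omega(n^{\lfloor p/2\rfloor(d-2)})$
connected components.
\end{theorem}

\subsection{A reduction from clique detection}
Fix an integer $t\ge2$, and put $k=(p-1)Dt$. We are given a graph on the
vertices $0,\ldots,N-1$, with $N$ large, and ask whether it has a clique of size
$k$. Chan~\cite{Ch10} reduces this question to Klee's measure problem. Two
features of balls make our task harder. Both inequalities of a clause must use
the same direction $\theta$, and a clause cannot be given negative weight. We
overcome the first by an encoding with residues, in the style of Stockmeyer and
Meyer~\cite{SM}, and the second by sacrificing the last ball.

\paragraph{Encoding the vertices.}
Choose distinct primes $\pi_1,\ldots,\pi_k$ in $(N,2N]$, and put $U=(2N)^t$.
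Assign each $v\in\{1,\ldots,k\}$ to a pair $(i(v),h(v))$ with $i(v)<p$ and
$h(v)\le D$, using each pair $t$ times. Integer vectors
$x_1,\ldots,x_{p-1}\in[0,U)^D$ encode the numbers
\[
y_v=x_{i(v),h(v)}\bmod\pi_v .
\]
By the Chinese remainder theorem, every $k$-tuple of vertices can be encoded.

Put $\eta=1/(16N)$. For each coordinate $\xi$ of $x_1,\ldots,x_{p-1}$ and each
integer $\tau\in[0,U)$, we include the clauses $\xi>\tau-\eta$ and
$\xi<\tau+\eta$. At least $U-1$ of the clauses of $\xi$ are violated, with
equality exactly when $|\xi-\tau|<\eta$ for one of these integers.

\paragraph{Testing a pair.}
For each pair $v<v'$, let $a\in\mathbb{Z}^D$ be the sum of $\pi_{v'}$ times the
$h(v)$th unit vector and $\pi_v$ times the $h(v')$th unit vector. Put $S=4NpU$.
For $i=1,\ldots,p$, let $s_i$ be an integer in $[-S,S]$ nearest to
$\ip{a}{x_i}$.

Suppose that all coordinates of $x_1,\ldots,x_{p-1}$ are within $\eta$ of
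integers in $[0,U)$. Since $\|a\|_1\eta\le1/4$, for $i<p$ the number $s_i$ is
the inner product of $a$ with the rounded vector. So
\[
s_{i(v)}\equiv\pi_{v'}y_v\pmod{\pi_v},\qquad
s_{i(v')}\equiv\pi_v y_{v'}\pmod{\pi_{v'}},
\]
where $y_v,y_{v'}$ are encoded by the rounded vectors. For arbitrary $s_{i(v)}$
and $s_{i(v')}$, these congruences determine two residues. Let
$\varphi(s_{i(v)},s_{i(v')})$ be $0$ if they are adjacent vertices, and $1$
otherwise. Define
\[
G(s_1,\ldots,s_p)=(s_1+\cdots+s_p)^2+\varphi(s_{i(v)},s_{i(v')})\ \ge\ 0 .
\]

The function $G$ is a sum of functions of at most two variables. On the integer
points of $[-S,S]^p$ it is therefore an integer combination of the constant $1$,
the indicators $[s_i\le\tau]$, and the products $[s_i\le\tau][s_j\le\tau']$,
where $i<j$ and $-S\le\tau,\tau'<S$. The coefficient of a product is a mixed
second difference of $G$. The square contributes $2$ to it, and $\varphi$
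contributes a number in $[-2,2]$, so the coefficient lies in $[0,4]$. The
coefficient of $[s_i\le\tau]$ is a first difference of $G$, of absolute value
$O(S)$. If it is negative, we use $-[s_i\le\tau]=[s_i>\tau]-1$. Thus, for an
integer $b_{vv'}$ that we can compute, $G+b_{vv'}$ is a sum of $O(S^2)$ terms,
repetitions allowed, each of the form $[s_i\le\tau]$, $[s_i>\tau]$ or
$[s_i\le\tau][s_j\le\tau']$. For these terms we include, respectively, the
clauses
\[
\ip{a}{x_i}>\tau+\tfrac12;\qquad
\ip{a}{x_i}<\tau+\tfrac12;\qquad
\ip{a}{x_i}>\tau+\tfrac12\ \mbox{ or }\ \ip{a}{x_j}>\tau'+\tfrac12 ,
\]
normalized by $|a|$. A clause is violated whenever its term equals $1$. Hence at
least $G+b_{vv'}$ clauses of the pair are violated. If $\ip{a}{x_i}=s_i$ for all
$i$, then exactly that many are violated, and the others hold with margin
$1/(2|a|)\ge\eta$.

\paragraph{Correctness.}
Put $z=(p-1)D(U-1)+\sum_{v<v'}b_{vv'}$. Every choice of $x_1,\ldots,x_p$
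violates at least $z$ clauses. If it violates exactly $z$, then all coordinates
of $x_1,\ldots,x_{p-1}$ are within $\eta$ of integers in $[0,U)$, and every $G$
vanishes. The encoded numbers $y_1,\ldots,y_k$ then form a clique.

Conversely, encode a clique in $x_1,\ldots,x_{p-1}$, and take
$x_p=-(x_1+\cdots+x_{p-1})$. For every pair, the numbers $\ip{a}{x_i}$ are
integers in $[-S,S]$ with sum $0$, so $G=0$. Exactly $z$ clauses are violated,
and the others hold with margin $\eta$.

There are $O(S^2)=O(N^{2t+2})$ clauses, and after scaling all numbers are
bounded by a polynomial in $N$. By Lemma~\ref{lem:embed}, the optimal radius
with $z$ outliers is at most $R$ if there is a clique, and exceeds $R+1$ if
there is none.

\begin{theorem}
\label{thm:clique}
Fix $p\ge2$ and $d>e(p)$, and put $\kappa=(p-1)(d-e(p))/2$. Suppose that the
$p$-center problem with outliers in $\reals^d$ can be solved in $O(n^\gamma)$
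time, where $\gamma\ge1$. Then, for every fixed $t\ge2$, cliques of size
$k=2\kappa t$ in $N$-vertex graphs can be detected in
$O\bigl(N^{(1+1/t)(\gamma/\kappa)k}\bigr)$ time.
\end{theorem}

For $\gamma<\kappa$ and large $t$, this is polynomially less than $N^k$. The
algorithms we know that achieve such a bound rely on fast matrix
multiplication~\cite{NP}. So the evidence is of the same kind as that
in~\cite{Ch10} for Klee's problem, and it does not exclude faster algebraic
algorithms.

\section{Cuttings for Semialgebraic Regions}
\label{sec:cuttings}

We now prove Proposition~\ref{prop:cutting}. The construction is essentially the
point-enclosure structure of Agarwal, Aronov, Ezra and Zahl~\cite{AAEZ}, stopped
at a prescribed depth. It rests on their algorithmic version of a theorem of
Guth~\cite{Gu}.

\begin{quote}
\emph{For every $d$ and every complexity bound there is a constant $c\ge1$ with
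the following property. For any fixed integer $\Delta\ge1$, given $m$
semialgebraic sets in $\reals^d$ of that complexity and of dimension less than
$d$, one can compute in $O(m)$ expected time a nonzero polynomial $f$ of degree
at most $\Delta$, such that $\{f\ne0\}$ has at most $c\Delta^d$ connected
components, each of which meets at most $cm/\Delta$ of the sets.}
\end{quote}
Repeated sets cause no difficulty, since we can make them distinct by adding a
different isolated point to each. We also use the standard algorithms for
quantifier elimination, connected components and cylindrical
decomposition~\cite{BPR}, always on inputs of constant size.

\paragraph{Proof of (a).}
We use induction on $d$, for all complexity bounds at once. For $d=0$ there is
one cell, with no stars. Let $d\ge1$, and fix $\Delta$ so that
$\Delta^\delta\ge2c^{1+d+\delta}$. In particular $\Delta>c$. If $\rho\le1$, we
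use a single cell and label every region with a star. Otherwise we compute $f$
for the boundaries of the regions.

Let $\omega$ be a component of $\{f\ne0\}$. A region whose boundary misses
$\omega$ either contains $\omega$ or is disjoint from it, and we label it
accordingly. For the at most $cm/\Delta$ other regions we recursively construct
a $(c\rho/\Delta)$-cutting of $\reals^d$, and intersect its cells with $\omega$.
Each resulting cell has at most $m/\rho$ stars. The regions are passed to this
recursive call unchanged, so the same $c$ and $\Delta$ serve throughout.

A cylindrical decomposition splits $\{f=0\}$ into $O(1)$ pieces. Each has
dimension less than $d$, and is mapped injectively into $\reals^{d-1}$ by
dropping one coordinate. We intersect the regions with a piece and project them.
The images have complexity bounded in terms of $\Delta$, so by induction they
have a $\rho$-cutting with $O(\rho^{d-1+\delta})$ cells. We lift this cutting
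back to the piece.

The number $s(\rho)$ of cells thus satisfies $s(\rho)=1$ for $\rho\le1$, and
\[
s(\rho)\le c\Delta^d\,s(c\rho/\Delta)+C'\rho^{d-1+\delta}\qquad(\rho>1),
\]
with $C'$ independent of $\rho$. Our choice of $\Delta$ gives
$c\Delta^d(c/\Delta)^{d+\delta}\le1/2$. It follows that
$s(\rho)\le C\rho^{d+\delta}$ for all $\rho>c/\Delta$, where
$C=\max\{2C',(\Delta/c)^{d+\delta}\}$. For fixed $\rho$ the construction has
$O(1)$ steps, each of expected cost $O(m)$. A point is located by retracing
these steps, in $O(1)$ time.

\paragraph{Proof of (b).}
Apply (a) with $\delta/2$, and fix $\rho\ge2$ so large that the cuttings have at
most $\rho^{d+\delta}$ cells. We build a tree whose root holds all $m$ regions.
A node that holds no region is a leaf. Any other node has a child for each cell
of a $\rho$-cutting of its regions. The child holds the regions that are starred
in its cell, and records the total weight of those labeled $1$.

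At depth $j$ there are at most $\rho^{j(d+\delta)}$ nodes, each holding at most
$m/\rho^j$ regions. So the depth is at most $1+\log_\rho m$, and both the size
of the tree and its expected construction time are $O(m^{d+\delta})$. We route
each $x\in X$ to a leaf, adding up the recorded weights. Along the path, every
region is labeled $0$ or $1$ exactly once. The sum is therefore the total weight
of the regions containing $x$, and points that reach the same leaf lie in the
same regions. This proves Proposition~\ref{prop:cutting}.

\section{Discussion and Open Problems}
\label{sec:discussion}

We have shown that $p$ shapes can be placed optimally in about the square root
of the time needed to list their joint placements. For balls with outliers, when
$p$ and $d/\log p$ are large, a smaller constant in front of $pd$ would give a
new way of beating exhaustive search for cliques.

Without outliers the question is not settled. Theorem~\ref{thm:components}
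limits only algorithms that visit every component of the space of covers, and
Theorem~\ref{thm:clique} does not apply. Our algorithm makes no use of
convexity, and it does not improve the known bounds for two disks, for three
disks, or for two balls in $\reals^3$. For orthants, Chan~\cite{Ch13} lowers the
exponent of Klee's problem from $D/2$ to $D/3$. Can convexity be used in a
similar way, to solve the $p$-center problem in $n^{cpd+O(p+d)}$ time for some
$c<1/2$? It would also be interesting to know whether fast matrix multiplication
helps with outliers, and whether the factor $n^\eps$ can be made
polylogarithmic.

\end{document}
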